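\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{The Hochschild cohomology of Khovanov's arc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the bigraded Hochschild cohomology groups, over $\C$, of all arc
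algebras $H_n$ and all extended arc algebras $K_a^b$. For $H_n$ this proves the
additive part of a conjecture of Rozansky. The main tool is the Koszul
structure of the ribbon bicomplex of Beliakova and Habiro.
\end{abstract}

\maketitle

\section{Introduction}

The arc algebras $H_n$ were introduced by Khovanov \cite{Kh1} in order to extend
his link homology to tangles. The extended arc algebras $K_a^b\cong K_b^a$ of
\cite{CK}, \cite{St1}, \cite{BS} describe perverse sheaves on the Grassmannian
of $b$-planes in $\C^{a+b}$, and $K_n^n$ is a quasi-hereditary cover of $H_n$.

Rozansky \cite{Roz} defined Khovanov homology for links in $S^2\times S^1$ as
Hochschild homology over $H_n$. In his theory $\HH_*(H_n)$ is the homology of
$2n$ parallel copies of $S^1$, and he conjectured a description of its dual
$\HH^*(H_n)$ for all $n$. For $K_a^b$, Stroppel \cite{St2} conjectured the
vanishing of the Hochschild cohomology groups which govern
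$A_\infty$-deformations. This holds for $b=1$ by Seidel and Thomas \cite{ST}.
Barmeier and Wang \cite{BW} showed that it fails whenever $a,b\ge2$.

The centers of these algebras were found in \cite{Kh2}, \cite{St1}, and the whole
cohomology is known for $H_1=\C[x]/(x^2)$ and for $K_a^1$ \cite{PX}. We know of
no earlier computation for general $n$, $a$, $b$. This paper gives one.

We work over $\C$. For a graded algebra $B$, let $\HH^{i,j}(B)$ be the part of
$\HH^i(B)$ represented by cochains which raise the degree by $j$. Put
\[
P(B)=\sum_{i,j}t^iq^j\dim\HH^{i,j}(B),\qquad z=t^2q^{-2},\qquad
d_{N,m}=\binom Nm-\binom N{m-1}.
\]
We write $(x;z)_k=(1-x)(1-xz)\cdots(1-xz^{k-1})$, $(z)_k=(z;z)_k$ and
$\qb kj=\frac{(z)_k}{(z)_j(z)_{k-j}}$.

\begin{theorem}\label{main}
{\rm (Arc algebras)} For all $n\ge 1$,
\[
P(H_n)=\sum_{m=0}^n d_{2n,m}\,q^{2m}\prod_{r=1}^{n-m}
\frac{1+tz^{r-1}}{1-q^{-2}z^r}.
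\]

{\rm (Extended arc algebras)} For all $a\ge b\ge0$ and $N=a+b$,
\[
P(K_a^b)=\sum_{m=0}^b d_{N,m}\,q^{2m}\sum_{i=0}^{b-m}t^iz^{\binom i2}
\frac{(z)_{N-2m-i}}{(z)_i\,(z)_{a-m-i}\,(z)_{b-m-i}}.
\]
\end{theorem}

The center of $H_n$ has dimension $d_{2n,m}$ in degree $2m\le 2n$. Adjoin to it
even generators $\alpha_r$ of bidegree $(2r,-2r-2)$ and odd generators $\theta_r$
of bidegree $(2r-1,2-2r)$, for $1\le r\le n$. Require that $\alpha_r$ and
$\theta_r$ annihilate the center in degrees greater than $2(n-r)$. The first
formula is the Hilbert series of the resulting graded-commutative algebra, which
is the structure proposed by Rozansky. We prove his conjecture for the
bigraded vector spaces. The cup product is not determined here.

The second formula gives every group in Stroppel's conjecture. For $a,b\ge2$ it
yields
\[
\sum_i t^i\dim\HH^{i,2-i}(K_a^b)=\left((N-1)\qb{N-2}{a-1}
+\frac{z^2\,(z)_{N-2}}{(z)_2(z)_{a-2}(z)_{b-2}}\right)\bigg|_{z=t^2}.
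\]
So $\HH^{i,2-i}(K_a^b)\neq0$ exactly when $i$ is even and $0\le i\le 2ab-4$.

Our method comes from Beliakova and Habiro \cite{BH}. They categorify the ribbon
element of quantum $\mathfrak{sl}_2$ by a bicomplex whose rows are Koszul
complexes on certain central elements $c_i$. We use these rows in two ways. If
the bicomplex is closed up by itself, the $c_i$ act by zero. This produces an
extra grading, and from it a sharp lower bound for $K_a^b$. If it is closed up
together with an odd number of crossings, the $c_i$ form a regular sequence.
This produces a recursion, which we solve to obtain the answer for $H_n$.

\subsection{Strategy of the proof of Theorem \ref{main}}
Let $\T\one_\mu$ be the Rickard complex in categorified quantum
$\mathfrak{sl}_2$. In Section \ref{shadows} we define functors $\ev_n$ from
1-endomorphisms to graded vector spaces. They lift the traces on the weight
spaces of the irreducible module $V_n$ of highest weight $n$. For a complex $C$
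of graded vector spaces, $P(C)$ is the Poincar\'e series of its homology, with
$u$ marking the homological and $v$ the internal degree. We identify
\begin{equation}\label{subst}
u=t^{-1},\qquad v=tq^{-1},\qquad\text{so that}\qquad z=v^2,\quad uv=q^{-1}.
\end{equation}
Limits of series are taken coefficientwise. Koszul duality and Serre duality
reduce the problem to powers of $\T$.

\begin{theorem}\label{red}
For $a\ge b$ and $N=a+b$ we have
\begin{align*}
P(K_a^b)&=q^{2b}\sum_{m=0}^b d_{N,m}\,P\big(\ev_{N-2m}(\T^2\one_{a-b})\big),\\
P(H_n)&=q^{2n}\lim_{k\to\infty}\sum_{m=0}^n d_{2n,m}\,
P\big(\ev_{2n-2m}(\T^{2k}\one_0)\big).
\end{align*}
\end{theorem}

The ribbon bicomplex then evaluates both right hand sides.

\begin{theorem}\label{two}
For $a\ge b\ge 0$,
\[
P\big(\ev_{a+b}(\T^2\one_{a-b})\big)=(uv)^{2b}\sum_{i=0}^b u^{-i}z^{\binom i2}
\frac{(z)_{a+b-i}}{(z)_i\,(z)_{a-i}\,(z)_{b-i}}.
\]
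\end{theorem}

\begin{theorem}\label{inf}
For $b\ge0$,
\[
\lim_{k\to\infty}P\big(\ev_{2b}(\T^k\one_0)\big)=(uv)^{2b}\prod_{r=1}^b
\frac{1+u^{-1}z^{r-1}}{1-u^2z^{r+1}}.
\]
\end{theorem}

Theorem \ref{main} follows by inserting Theorems \ref{two} and \ref{inf} into
Theorem \ref{red} and using \eqref{subst}.

Section \ref{facts} lists the results we quote. Sections \ref{shadows} and
\ref{sec-red} construct the functors $\ev_n$ and prove Theorem \ref{red}.
Section \ref{odd} contains the recursion. Theorems \ref{two} and \ref{inf} are
deduced from it in Sections \ref{sec-two} and \ref{sec-inf}. One summation is
left to the Appendix.

\section{General facts}\label{facts}

\subsection{Definitions and conventions}
The symbols $v$ and $u$ also denote the upward shifts of the internal and the
homological degree. Differentials lower the homological degree. A polynomial with
non-negative coefficients in front of an object denotes a direct sum of shifts.

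Let $\dot\U$ be the categorified quantum $\mathfrak{sl}_2$ of \cite{Lau},
\cite{KLMS} over $\C$. Let $\U_N$ be its quotient in which only the weights
$N,N-2,\dots,-N$ survive. We need the following facts from these papers. The
indecomposable 1-morphisms lift the canonical basis. Their endomorphism rings
are non-negatively graded and equal $\C$ in degree zero. Up to shift, the
indecomposable 1-endomorphisms of the weight $\mu$ are $\F^{(j)}\E^{(j)}\one_\mu$
for $\mu\ge0$, and $\E^{(j)}\F^{(j)}\one_\mu$ for $\mu\le0$. All 1-morphisms have
duals.

\subsection{Singular Soergel bimodules}
For alphabets $\X,\Y,\dots$ let $\Sym(\X|\Y|\cdots)$ be the ring of polynomials
which are symmetric in each alphabet. The variables have degree $2$. We write
$p_i$ and $h_i$ for the power sums and the complete symmetric functions.

For $n\le N$ with $n\equiv N \pmod 2$, the equivariant flag 2-functor $\Gamma_n$
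takes $\U_N$ to singular Soergel bimodules. If $a+b=n$, it sends the weight $a-b$
to $R_{a,b}=\Sym(\X_1|\X_2)$, where $|\X_1|=a$ and $|\X_2|=b$. On this weight
\[
\E^{(j)}\mapsto v^{-j(b-j)}\Sym(\X_1|\M|\X_2-\M),\qquad
\F^{(j)}\mapsto v^{-j(a-j)}\Sym(\X_1-\M|\M|\X_2),
\]
with $|\M|=j$. We call $\M$ the \emph{rung} alphabet. The input alphabets of a
bimodule are $\X_1,\X_2$, and the output alphabets are $\X_1',\X_2'$. Symmetric
functions of $\X_1+\X_2$ and of $\X_1'+\X_2'$ always act in the same way. We omit
$\Gamma_n$ from the notation. Two rungs $\M$, $\M'$ in the same direction merge:
\begin{equation}\label{merge}
\F^{(i)}\F^{(j)}\cong v^{-ij}\,\F^{(i+j)}\otimes_{\Sym(\M+\M')}\Sym(\M|\M').
\end{equation}

\subsection{Rickard complexes}
For $\mu\ge0$ the Rickard complexes have the chain groups
\[
\T\one_\mu=\bigoplus_{j\ge0}(uv)^j\F^{(\mu+j)}\E^{(j)}\one_\mu,\qquad
\T\one_{-\mu}=\bigoplus_{j\ge0}(uv)^j\E^{(\mu+j)}\F^{(j)}\one_{-\mu}.
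\]
After applying $\Gamma_n$ they are invertible and have the following standard
properties (see \cite{Ca1}, \cite{Ca2}, \cite{HRW1}, \cite{HRW2}, \cite{WW}).

\begin{itemize}
\item[(T1)] For odd $k$ and any symmetric function $f$, the endomorphisms
$f(\X_1)-f(\X_2')$ and $f(\X_2)-f(\X_1')$ of $\T^k$ are null-homotopic.
\item[(T2)] For $\mu\ge0$ put $\sigma_{j,\mu}=u^jv^{j(\mu+j+1)}$. Then
\[
\E^{(j)}\T\one_{-\mu}\simeq\sigma_{j,\mu}\,\T\F^{(j)}\one_{-\mu},\qquad
\F^{(j)}\T\one_{\mu}\simeq\sigma_{j,\mu}\,\T\E^{(j)}\one_{\mu}.
\]
\item[(T3)] On $R_{a,b}$ the complex $\tilde\T=(uv)^{-\min(a,b)}\T$ is the
positive crossing of strands colored $a$ and $b$. Trivalent vertices slide
through crossings. A vertex absorbs a crossing of its two legs, up to a power of
$v$. This power is $v$ if both legs have color $1$.
\item[(T4)] (Markov move) Apply Hochschild homology termwise to a closed diagram.
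A kink formed by $\T\one_0$ on a strand of color $b$ shifts the homology by $b$
in Hochschild degree, by $0$ in homological degree, and by some power of $v$.
\end{itemize}

\subsection{The ribbon bicomplex}\label{ribbon}
For $\mu\ge0$ let $W_j$ have a basis $w_1,\dots,w_j$ with $\deg w_i=2i$. The
bicomplex of \cite{BH} which categorifies the inverse ribbon element has, up to
an overall shift, the chain groups
\[
C_{j,l}=u^{j+l}v^{j(\mu+1)}\,\F^{(j)}\E^{(j)}\one_\mu\otimes\Lambda^lW_j .
\]
The vertical differential maps $C_{j,l}$ to $C_{j-1,l}$. The horizontal
differential is the Koszul differential $w_i\mapsto c_i$, where
\begin{equation}\label{c}
c_i=h_i(\M'-\M)=h_i(\X_1-\X_1').
\end{equation}
Here $\M$ and $\M'$ are the rungs of $\E^{(j)}$ and $\F^{(j)}$. Hogancamp, Rose
and Wedrich \cite{HRW1} proved that, in singular Soergel bimodules, the total
complex of $C_{\bullet,\bullet}$ is homotopy equivalent to $\T^2\one_\mu$.

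\section{Shadows on the 2-category $\U_N$}\label{shadows}

\subsection{Elementary shadows}
A \emph{shadow} on $\U_N$ is a family of graded linear functors $\tau$ from the
categories $\U_N(\mu,\mu)$ to graded vector spaces, with natural isomorphisms
$\tau(XY)\cong\tau(YX)$ satisfying the usual unit and associativity constraints
\cite{BPW}. We call $\tau$ \emph{elementary} if each $\tau(\one_\mu)$ is
finite-dimensional and lies in degree zero. The next lemma is a form of the
annular evaluation of Queffelec and Rose \cite{QR}; see also \cite{BHLZ}.

\begin{lem}\label{rigid}
A shadow which vanishes on all $\one_\mu$ is zero. Two elementary shadows with
the same dimensions on all $\one_\mu$ are isomorphic.
\end{lem}

\begin{proof}
Since $\U_N$ has duals, a shadow factors through its horizontal trace
\cite{BPW}, in which $XY\cong YX$. There, for $\mu\ge0$ and $j>0$, the object
$\F^{(j)}\E^{(j)}\one_\mu$ is isomorphic to $\E^{(j)}\F^{(j)}\one_{\mu+2j}$, which
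is a 1-endomorphism of a higher weight. The case $\mu\le0$ is symmetric. By
downward induction on $|\mu|$, every object of the horizontal trace is a direct
sum of shifts of objects $\one_\nu$. This proves the first claim. It also shows
that a shadow is determined by its restriction to the full subcategory on the
$\one_\nu$.

The morphisms $\one_\mu\to\one_\nu$ in the horizontal trace are spanned by the
classes of endomorphisms of indecomposable 1-morphisms $\mu\to\nu$. So they have
non-negative degree, and those of degree zero are spanned by classes of
identities. The latter are generated by the classes of $\E$ and $\F$, which
satisfy the relations of $\mathfrak{sl}_2$. If $\tau$ is elementary, morphisms of
positive degree act by zero on $\bigoplus_\mu\tau(\one_\mu)$. Hence $\tau$ is
determined by this finite-dimensional $\mathfrak{sl}_2$-module, and so by its
character.
\end{proof}

\subsection{The shadows $\ev_n$}
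Let $X$ be a graded $R_{a,b}$-bimodule. Its Hochschild homology $\HH_*(X)$ is the
homology of the Koszul complex
\[
X\otimes\Lambda[\vartheta_{r,i}],\qquad
\vartheta_{r,i}\mapsto p_i(\X_r)-p_i(\X_r'),\qquad r=1,2,\quad 1\le i\le|\X_r|.
\]
The contractions $\partial_{r,i}$ dual to the $\vartheta_{r,i}$ act on $\HH_*(X)$,
naturally in $X$. Put
\[
\iota=\sum_{r,i} i\,p_i(\X_r)\,\partial_{r,i}.
\]
This is the cap product with the Euler derivation, and $\iota^2=0$. For a
1-endomorphism $X$ in $\U_N$ we define
\[
\ev_n(X)=H\big(\HH_*(\Gamma_nX),\iota\big).
\]
This is the symmetric $\mathfrak{gl}_1$ evaluation of Robert and Wagner \cite{RW};
see also \cite{Ca2}, \cite{BPRW}.

\begin{lem}\label{evn}
The space $\ev_n(X)$ lies in Hochschild degree zero, and $\ev_n$ is an elementary
shadow. For $X\in\U_N(\mu,\mu)$, the graded dimension of $\ev_n(X)$ is the trace
of $X$ on the weight space $\mu$ of $V_n$.
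\end{lem}

\begin{proof}
For $R=R_{a,b}$ let $\tilde R$ be $R[\epsilon]/(\epsilon^2)$ with the right action
twisted by $1+\frac\epsilon2\deg$. Up to sign, $\iota$ is the connecting
homomorphism of the extension $0\to X\to\tilde R\otimes_RX\to X\to0$. For a graded
$(R,R')$-bimodule $X$, the grading operator of $X$ gives an isomorphism of
extensions $\tilde R\otimes_RX\cong X\otimes_{R'}\tilde R'$. Therefore the
cyclicity isomorphisms $\HH_*(XY)\cong\HH_*(YX)$ commute with $\iota$. So the
homology of $\iota$ in each Hochschild degree is a shadow.

On the identity bimodule, $\iota$ is the Koszul differential of the generators
$i\,p_i(\X_r)$ of $R$. Its homology is $\C$, in degree $(0,0)$. Lemma \ref{rigid}
now gives the first two claims. For the last one, both sides are additive and
cyclic, and they agree on identities. The reduction in the proof of Lemma
\ref{rigid} shows that they agree everywhere.
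\end{proof}

For a complex $(C,d)$ we apply $\HH_*$ and $\ev_n$ termwise. By Lemma \ref{evn},
\begin{equation}\label{tw}
\ev_n(C)\simeq\big(\HH_*(C),\,d+\iota\big),
\end{equation}
where on the right the Hochschild degree is added to the homological degree.

\section{Proof of Theorem \ref{red}}\label{sec-red}

\subsection{Koszul duality}
Let $B$ be a finite-dimensional graded algebra of finite global dimension. The
Serre bimodule $S_B=\Hom_\C(B,\C)$ is invertible in the derived category of
bimodules. We omit derived tensor signs. For a bounded complex $X$ of
finite-dimensional bimodules we have the standard dualities
$\HH^*(B,X)\cong\HH_*(B,S_B^{-1}X)$ and $\HH_*(B,X)^*\cong\HH^*(B,X^*)$. They give
\begin{equation}\label{dual}
\HH^*(B)\cong\HH_*(B,S_B^{-1}),\qquad
\HH_*(B,S_B^k)^*\cong\HH_*(B,S_B^{-k}).
\end{equation}

Fix $N=a+b$. A \emph{singular Soergel module} is a summand of a sum of Soergel
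modules for the symmetric group on $N$ letters, restricted to $R_{a,b}$. Let $L$
be the sum of the $\binom Nb$ indecomposable ones, in self-dual normalization,
and let $A=A_{a,b}$ be its graded endomorphism algebra. The algebra $K=K_a^b$ is
Koszul of finite global dimension, and $A\cong\mathrm{Ext}_K(K_0,K_0)$
(\cite{BGS}, \cite{St1}, \cite{BS}). In particular $A$ has finite global
dimension.

Thus $K$ is derived Morita equivalent to $A$, with $A_r$ placed in cohomological
degree $r$ and internal degree $-r$. Hochschild homology with coefficients in a
power of the Serre bimodule is a derived Morita invariant. Moving $A$ back to
cohomological degree zero causes no signs: the quiver of $A$ is bipartite, so
after shifting summands of $L$ all of $A$ lies in even degrees. Hence
\begin{equation}\label{koszul}
\HH_*(K,S_K^k)\cong\HH_*(A,S_A^k)\qquad(k\in\mathbb Z),
\end{equation}
with the gradings $(t,q)$ on the left and $(u,v)$ on the right related by
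\eqref{subst}.

\subsection{The Serre bimodule of $A$}
Through $\Gamma_N$, the 2-category $\U_N$ acts on singular Soergel modules
\cite{Wi}. A 1-endomorphism $X$ gives the $A$-bimodule $A_X=\Hom(L,X\otimes L)$,
which is projective on each side. The same formula defines bimodules between
different weights, and composition corresponds to the tensor product.

\begin{lem}\label{split}
We have $\HH_i(A,A_X)=0$ for $i>0$. Naturally in $X$,
\[
\HH_0(A,A_X)\cong\bigoplus_{m\le N/2}\ev_{N-2m}(X)^{\oplus d_{N,m}}.
\]
\end{lem}

\begin{proof}
Each $X\mapsto\HH_i(A,A_X)$ is a shadow. A finite-dimensional complex algebra of
finite global dimension has the Hochschild homology of its semisimple quotient
\cite{Ke}. So $\HH_*(A)=\C^{\binom Nb}$, in degree $(0,0)$. Since
$\binom Nb=\sum_{m\le\min(a,b)}d_{N,m}$, Lemma \ref{rigid} applies.
\end{proof}

\begin{lem}\label{serre}
For $a\ge b$ we have $S_A^{-1}\simeq (uv)^{-2b}A_{\T^2}$.
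\end{lem}

\begin{proof}
Let $\mathrm{FT}$ be the Rouquier complex of the positive full twist on $N$
strands. On Soergel modules its inverse is the Serre functor (\cite{BBM},
\cite{MS}, \cite{GHMN}). That is, $\Hom(X,\mathrm{FT}^{-1}Y)$ has homology only
in degree zero, and this homology is naturally isomorphic to $\Hom(Y,X)^*$.

Let $G=\C[x_1,\dots,x_N]\otimes_{R_{a,b}}-$. This functor takes singular Soergel
modules to Soergel modules. Put $\ell=\binom a2+\binom b2$. The graded rank $f$
of $\C[x_1,\dots,x_N]$ over $R_{a,b}$ satisfies $f(v^{-1})=v^{-2\ell}f(v)$, and
$\Hom(GX,GY)\cong f\,\Hom(X,Y)$ naturally in $X$ and $Y$. The full twist is the
cabled full twist of two strands colored $a$ and $b$, times $2\ell$ crossings
inside the cables. So (T3) gives $\mathrm{FT}\,G\simeq v^{2\ell}G\,\tilde\T^2$.
Hence, as complexes of $A$-bimodules,
\[
v^{-2\ell}f\,A_{\tilde\T^{-2}}\simeq\Hom(GL,\mathrm{FT}^{-1}GL)
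\simeq\Hom(GL,GL)^*\cong v^{-2\ell}f\,S_A .
\]
Thus $A_{\tilde\T^{-2}}$ has homology only in degree zero. By the Krull--Schmidt
theorem for graded bimodules this homology is $S_A$. Finally
$\tilde\T^2=(uv)^{-2b}\T^2$.
\end{proof}

Combining \eqref{koszul} with the two lemmas, we get for $k\ge1$
\begin{equation}\label{powers}
P\big(\HH_*(K,S_K^{-k})\big)=q^{2bk}\sum_{m=0}^b d_{N,m}\,
P\big(\ev_{N-2m}(\T^{2k}\one_{a-b})\big).
\end{equation}
By \eqref{dual}, the case $k=1$ is the first formula of Theorem \ref{red}.

\subsection{Passing to $H_n$}
Now let $K=K_n^n$, $S=S_K$ and $H=H_n$. By \cite{BS} we have $H=eKe$ for an
idempotent $e$ with the following properties. The indecomposable summands of
$Ke$ and of $eK$ are injective and self-dual. No simple submodule of $K$ is
annihilated by $e$. Moreover $H^*\cong q^{-2n}H$ as bimodules. It follows that
\[
Se\cong Ke\otimes_HH^*\cong q^{-2n}Ke,\qquad eS\cong q^{-2n}eK .
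\]
The next lemma is an algebraic form of Rozansky's approximation of $\HH_*(H)$ by
torus braids \cite{Roz}.

\begin{lem}\label{stable}
For $i\le k-2$ we have $\HH_i(K,S^k)\cong q^{-2nk}\HH_i(H)$.
\end{lem}

\begin{proof}
Let $Q=Ke\otimes^{L}_HeK$, and let $\bar Q$ be the cone of the multiplication
$Q\to K$. Then $S^kQ\simeq q^{-2nk}Q$ and $\HH_*(K,Q)\cong\HH_*(H)$. So it
suffices to show that $S^k\bar Q$ has homology only in degrees $\ge k$.

From $e\bar Q\simeq0$ we get $eS\bar Q\simeq0$, and hence
$\bar QS\bar Q\simeq S\bar Q$. By induction $S^k\bar Q\simeq(S\bar Q)^k$. The
complex $S\bar Q$ lies in degrees $\ge0$, and $H_0(S\bar Q)=S/SeK$. The dual of
this space is $\{x\in K\mid eKx=0\}$. This is zero, because $e$ annihilates no
simple submodule of $K$. So $S\bar Q$ has homology only in degrees $\ge1$, and
the claim follows.
\end{proof}

Since $H\cong q^{2n}H^*$, we have $\HH^i(H)\cong q^{2n}\HH_i(H)^*$. By Lemma
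\ref{stable} and \eqref{dual}, this is $q^{2n-2nk}\HH_{-i}(K,S^{-k})$ for
$k\ge i+2$. Together with \eqref{powers}, this proves the second formula of
Theorem \ref{red}. \qed

\section{Homology of odd twists}\label{odd}

For $b,\mu\ge0$ and $k\ge1$ put $a=b+\mu$. Consider the complex of
$R_{a,b}$-bimodules
\[
D_k(b,\mu)=\T^{2k-1}\F^{(\mu)}\one_\mu .
\]
Let $\Y$ be the rung of $\F^{(\mu)}$, and let $\cH_k(b,\mu)$ be the homology of
$\HH_*(D_k(b,\mu))$. It is a triply graded module over $\Sym(\X_2|\Y)$. We mark
the Hochschild degree by $y$.

For $\mu=0$ this is the colored HOMFLY homology of the torus knot $T(2,2k-1)$,
which is known; see \cite{HM}, \cite{Co}, \cite{Xu}. Wang has used the ribbon
bicomplex to compute the colored homology of the trefoil \cite{Wa1}, and has
described the complexes of all two-strand braids \cite{Wa2}, \cite{Wa3}. We need
the module structure and all $\mu$, so we give a proof.

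\begin{prop}\label{rec}
The module $\cH_k(b,\mu)$ is free over $\Sym(\X_2|\Y)$ and lies in even
homological degrees. Its graded rank $r_k(b,\mu)$ is determined by
\begin{align*}
r_1(b,\mu)&=y^bz^{\binom{b+1}2}(-yz;z)_{b+\mu},\\
r_{k+1}(b,\mu)&=\sum_{j=0}^b\qb bj(u^2z)^{kj}z^{(k-1)j(\mu+j)}\,r_k(b-j,\mu+2j).
\end{align*}
\end{prop}

\begin{proof}
Let $k=1$. The bimodule $\F^{(\mu)}$ splits $\Y$ off $\X_1$ and merges it with
$\X_2$. Using (T3), slide the merge vertex through the crossing. This creates two
crossings. The one between $\X_1-\Y$ and $\Y$ is absorbed by the split vertex.
The other is a crossing of two strands of color $b$, and it becomes a kink in the
closure. By (T4) we can remove it. What remains is the closure of a digon on a
strand of color $a$. So, up to a power of $v$,
\[
\cH_1(b,\mu)\cong y^b\,\Sym(\X_1-\Y|\Y)\otimes\Lambda[\vartheta_{1,1},\dots,
\vartheta_{1,a}].
\]
By (T1), $\X_2$ acts as $\X_1-\Y$. Hence the module is free and lies in
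homological degree zero.

To find the power of $v$, put $y=u=-1$ in the Poincar\'e series. By Lemma
\ref{evn} and \eqref{tw}, the result is the trace of $\T\F^{(\mu)}\one_\mu$ on
$V_{a+b}$. Let $\xi$ be a highest weight vector. Then
$\F^{(\mu)}\F^{(b)}\xi=v^{-b\mu}\qb ab\F^{(a)}\xi$, and (T2) gives
$\T\F^{(a)}\xi=(-1)^bv^{b(a+1)}\F^{(b)}\xi$. So the trace is
$(-1)^bz^{\binom{b+1}2}\qb ab$. This gives the formula for $r_1$.

For the induction step write $D_{k+1}=\T^2D_k$, replace $\T^2$ by the ribbon
bicomplex, and filter by its rows. Up to the shift $u^jv^{j(\mu+1)}$, the $j$-th
subquotient is the Koszul complex of $c_1,\dots,c_j$ on
$\HH_*(\F^{(j)}\E^{(j)}D_k)$. By (T2),
\[
\E^{(j)}\T^{2k-1}\one_{-\mu}\simeq\sigma_{j,\mu}^{2k-1}\,\T^{2k-1}\F^{(j)}\one_{-\mu}.
\]
By (T1), on both sides the rung acts, up to homotopy, as the difference
$\X_1'-\X_2$ of two boundary alphabets. So this equivalence respects the action
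of $\Sym(\M)$ up to homotopy. Next we move the leftmost factor $\F^{(j)}$, with
rung $\M'$, around the closure. We obtain
\[
\HH_*(\F^{(j)}\E^{(j)}D_k)\simeq\sigma_{j,\mu}^{2k-1}\,
\HH_*\big(\T^{2k-1}\F^{(j)}\F^{(\mu)}\F^{(j)}\one_{\mu+2j}\big),
\]
where the three rungs are $\M$, $\Y$, $\M'$ from left to right. By \eqref{merge}
the homology of this complex is
\[
\sigma_{j,\mu}^{2k-1}v^{-j^2-2j\mu}\;
\cH_k(b-j,\mu+2j)\otimes_{\Sym(\M+\Y+\M')}\Sym(\M|\Y|\M').
\]
The second input alphabet of $D_k(b-j,\mu+2j)$ is $\X_2-\M'$. So by induction
this module is free over $\Sym(\X_2-\M'|\M|\Y|\M')$.

By \eqref{c}, the elements $c_1,\dots,c_j$ form a regular sequence in this ring,
and the quotient by them identifies $\M$ with $\M'$. Hence the homology of the
$j$-th subquotient lies in Koszul degree zero and is free over
$\Sym(\X_2-\M'|\M'|\Y)$. This ring is free of rank $\qb bj$ over $\Sym(\X_2|\Y)$.
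The total shift is
\[
u^jv^{j(\mu+1)}\,\sigma_{j,\mu}^{2k-1}\,v^{-j^2-2j\mu}
=(u^2z)^{kj}z^{(k-1)j(\mu+j)} .
\]
Thus all subquotients have homology in even homological degrees, and the
spectral sequence of the filtration collapses. So $\cH_{k+1}(b,\mu)$ is an
iterated extension of free modules of the stated ranks.
\end{proof}

\begin{lem}\label{one}
We have $P\big(\ev_{a+b}(D_1(b,\mu))\big)=u^bz^{\binom{b+1}2}\qb ab$.
\end{lem}

\begin{proof}
Since $\cH_1(b,\mu)$ lies in one homological degree, \eqref{tw} shows that we
have to compute the homology of $(\cH_1(b,\mu),\iota)$. This is a complex of
finitely generated free modules over the polynomial ring $\Sym(\X_2|\Y)$, which
has $a$ variables. It lies in the Hochschild degrees $b,\dots,b+a$, and its
homology is finite-dimensional. By the acyclicity lemma of Peskine and Szpiro
\cite{PS}, the homology lies in the lowest degree $b$. So it is determined by the
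Euler characteristic, which was computed above.
\end{proof}

\section{Proof of Theorem \ref{two}}\label{sec-two}

Put $\mu=a-b$ and $\ev=\ev_{a+b}$. We bound the homology of $\ev(\T^2\one_\mu)$
from both sides.

\subsection{The upper bound}
Filter $\T^2\one_\mu$ by the terms of the right hand factor. The subquotients
are $(uv)^l\,\T\F^{(\mu+l)}\E^{(l)}\one_\mu$ for $0\le l\le b$. By cyclicity, (T2)
and \eqref{merge},
\begin{align*}
\ev(\T\F^{(\mu+l)}\E^{(l)}\one_\mu)
&\cong\ev(\E^{(l)}\T\F^{(\mu+l)}\one_{\mu+2l})\\
&\simeq\sigma_{l,\mu}\,v^{-l(\mu+l)}\qb{\mu+2l}{l}\,\ev\big(D_1(b-l,\mu+2l)\big).
\end{align*}
By Lemma \ref{one}, the $l$-th subquotient therefore has the Poincar\'e series
\begin{equation}\label{term}
u^{b+l}z^{\,l+\binom{b-l+1}2}\frac{(z)_{a+l}}{(z)_l\,(z)_{\mu+l}\,(z)_{b-l}} .
\end{equation}
This is the term $i=b-l$ in Theorem \ref{two}. It remains to show that the
spectral sequence of this filtration collapses. For this it suffices to prove
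that the total dimension of the homology is at least the sum of the values of
\eqref{term} at $u=z=1$.

\subsection{The lower bound}
Replace $\T^2\one_\mu$ by the ribbon bicomplex. By Lemma \ref{evn}, $\ev(X)$ is a
quotient of $\HH_0(X)$, on which $\X_1$ and $\X_1'$ act in the same way. By
\eqref{c}, all $c_i$ act by zero. So the horizontal differential vanishes, and
$\ev(C_{\bullet,\bullet})$ is the direct sum of its columns.

By Lemma \ref{evn} we have $\dim\ev(\F^{(j)}\E^{(j)}\one_\mu)=\binom bj\binom{a+j}a$.
Up to sign, the Euler characteristic of the $l$-th column is
\[
\sum_j(-1)^{b-j}\binom jl\binom bj\binom{a+j}a
=\binom bl\sum_j(-1)^{b-j}\binom{b-l}{j-l}\binom{a+j}a
=\binom bl\binom{a+l}{b}.
\]
In the last step we took the $(b-l)$-th finite difference of
$x\mapsto\binom{a+x}a$ at $x=l$. The result equals
$\frac{(a+l)!}{l!\,(\mu+l)!\,(b-l)!}$, which is the value of \eqref{term} at
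$u=z=1$. The homology of the $l$-th column has at least this dimension. Summing
over $l$ completes the proof. \qed

\section{Proof of Theorem \ref{inf}}\label{sec-inf}

Here both alphabets have size $b$, and $\ev=\ev_{2b}$.

\begin{lem}\label{stab}
The complexes $\ev(\T^k\one_0)$ and $\ev(\T^{k+1}\one_0)$ have isomorphic homology
in homological degrees $<k$.
\end{lem}

\begin{proof}
The complex $\T\one_0$ contains $\one_0$ as a subcomplex. So the cone of the
induced map $\T^k\one_0\to\T^{k+1}\one_0$ is filtered by the complexes
$(uv)^j\F^{(j)}\E^{(j)}\T^k\one_0$ with $j\ge1$. Moving $\E^{(j)}$ through $\T^k$
by (T2) shows that each of them is equivalent to a complex in degrees $\ge k+1$.
\end{proof}

So we may restrict to odd powers. The closure of an odd power is a knot, and this
lets us remove $\iota$ by a change of basis. The use of the homotopies (T1) below
follows \cite{GH}, \cite{HRW2}.

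\begin{lem}\label{gauge}
We have
$P\big(\ev(\T^{2k-1}\one_0)\big)=\dfrac{r_k(b,0)}{(-yz;z)_b}\bigg|_{y=u}$.
\end{lem}

\begin{proof}
Let $(Z,d)$ be the complex $\HH_*(\T^{2k-1}\one_0)$. By \eqref{tw} we have to
compute the homology of $(Z,d+\iota)$. By (T1) there are odd operators $\xi_i$ on
$Z$ with
\[
d\xi_i+\xi_id=p_i(\X_2)-p_i(\X_1),\qquad 1\le i\le b .
\]
They are induced by bimodule maps. So they are $R_{b,b}$-linear and anticommute
with all $\partial_{r,j}$. The operator $g_i=1+i\,\xi_i\partial_{2,i}$ preserves
the total and the internal degree, and its inverse is $1-i\,\xi_i\partial_{2,i}$.
It commutes with $R_{b,b}$ and with all $\partial_{r,j}$, and
\[
g_i\,d\,g_i^{-1}=d-i\,\big(p_i(\X_2)-p_i(\X_1)\big)\partial_{2,i}.
\]
Conjugating by $g_1,\dots,g_b$ in turn, we transform $d+\iota$ into
\[
d'=d+\sum_{i=1}^b i\,p_i(\X_1)\,\eta_i,\qquad \eta_i=\partial_{1,i}+\partial_{2,i}.
\]

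The element $\omega_i=\frac12(\vartheta_{1,i}+\vartheta_{2,i})$ is a cycle in the
Koszul complex, because $p_i(\X_1+\X_2)$ acts in the same way on both sides of
every bimodule. So multiplication by $\omega_i$ acts on $Z$. The operators
$\omega_i$ and $\eta_i$ anticommute with $d$, are $R_{b,b}$-linear, and satisfy
$\eta_i\omega_j+\omega_j\eta_i=\delta_{ij}$. Hence
\[
Z=\Lambda[\omega_1,\dots,\omega_b]\otimes\bar Z,\qquad
\bar Z=\bigcap_i\ker\eta_i ,
\]
as complexes of $R_{b,b}$-modules, and $(Z,d')$ is the Koszul complex of the
elements $i\,p_i(\X_1)$ on $\bar Z$.

By (T1), $\X_1$ and $\X_2$ act in the same way on $H(Z,d)=\cH_k(b,0)$. By
Proposition \ref{rec} this module is free over $\Sym(\X_1)$. So its summand
$H(\bar Z,d)$ is free, of rank $r_k(b,0)/(-yz;z)_b$. The homology of the Koszul
complex is therefore $H(\bar Z,d)\otimes_{\Sym(\X_1)}\C$, as claimed.
\end{proof}

By Lemmas \ref{stab}, \ref{gauge} and \ref{sum}, the limit in Theorem \ref{inf}
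exists and equals
\[
\prod_{r=1}^b\frac{uz^r+u^2z}{1-u^2z^{r+1}}
=(uv)^{2b}\prod_{r=1}^b\frac{1+u^{-1}z^{r-1}}{1-u^2z^{r+1}} .
\]
This proves Theorem \ref{inf}, and with it Theorem \ref{main}. \qed

\section{Appendix}

\begin{lem}\label{sum}
Put $x=u^2z$. Then
\[
\lim_{k\to\infty}r_k(b,0)=(-yz;z)_b\prod_{r=1}^b\frac{yz^r+x}{1-xz^r}.
\]
\end{lem}

\begin{proof}
Apply the recursion of Proposition \ref{rec} $k-1$ times, with summation indices
$j_{k-1},\dots,j_1$ in this order. Put $s_i=j_i+\dots+j_{k-1}$ and $s_k=0$. In the
step with index $j_i$ we have $\mu=2s_{i+1}$, so
$j_i(\mu+j_i)=s_i^2-s_{i+1}^2$. This gives
\[
r_k(b,0)=\sum\qb b{s_1}\qb{s_1}{s_2}\cdots\qb{s_{k-2}}{s_{k-1}}
x^{s_1+\dots+s_{k-1}}z^{s_2^2+\dots+s_{k-1}^2}\,r_1(b-s_1,2s_1),
\]
summed over $b\ge s_1\ge\dots\ge s_{k-1}\ge0$. We iterate Cauchy's identity
\[
\frac1{(xz;z)_s}=\sum_{s'=0}^s\qb s{s'}\frac{x^{s'}z^{s'^2}}{(xz;z)_{s'}} .
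\]
It shows that the sum over $s_2,s_3,\dots$ converges $x$-adically to
$1/(xz;z)_{s_1}$. Hence the limit is
\[
\sum_{s=0}^b\qb bs\frac{x^sy^{b-s}z^{\binom{b-s+1}2}(-yz;z)_{b+s}}{(xz;z)_s}.
\]
Since $\qb bs=(-1)^sz^{bs-\binom s2}(z^{-b};z)_s/(z)_s$, this equals
\[
(-yz;z)_b\,y^bz^{\binom{b+1}2}\sum_{s=0}^b
\frac{(z^{-b};z)_s\,(-yz^{b+1};z)_s}{(z)_s\,(xz;z)_s}\Big(-\frac xy\Big)^s .
\]
By the $q$-Chu--Vandermonde formula \cite{GR}, the last sum is
$(-xy^{-1}z^{-b};z)_b/(xz;z)_b$. The lemma follows.
\end{proof}

\end{document}
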